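\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[skip=\medskipamount]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\one}{\mathbf{1}}

\title{Non-overlap Bounds for General Causal Effects:\\ A Complete Criterion and the Minimax Cost of Weak Overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
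\normalsize
The classical theory of identification from causal graphs assumes that every combination of values of the observed variables has positive probability. We determine which parts of this assumption are needed, and what it costs when they barely hold. Given a graph with unmeasured confounders, an intervention, and any set of variables assumed to have \emph{overlap} given their past, we give a necessary and sufficient condition for identification that can be checked in polynomial time. More generally, assign each variable its own level of overlap. A single combinatorial function of these levels, the \emph{effective overlap} $\rho$, then governs the problem. The effect is identified exactly when $\rho>0$. In the worst case, its sensitivity to the observed distribution is of order $1/\rho$ and its minimax estimation error is of order $\min\{1,(n\rho)^{-1/2}\}$. When overlap fails in part of the population, we obtain bounds whose width is at most proportional to the size of that part, and a debiased estimator that accepts an arbitrary pilot. One consequence is that, for a single treatment, overlap in the propensity score identifies only the effects given by covariate adjustment.
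\end{abstract}

\section{Introduction}

Observational studies compare like with like, and \emph{overlap} (or \emph{positivity}) is the requirement that the comparisons exist. For the average treatment effect (ATE) without unmeasured confounding, the consequences of losing overlap are well understood. \citet{susmann} showed that a bounded outcome confines the ATE to an interval whose width is the size of the subpopulation lacking overlap, and they gave debiased estimators of smoothed endpoints. They closed by suggesting that the approach should extend to a much wider class of estimands, provided the outcome is bounded and the violations affect few subjects.

For general estimands, however, it has not been known which violations matter. The identification algorithm for causal graphs is complete for strictly positive distributions \citep{tian,shpitser,huang}. Eligibility rules and deterministic relations among measurements routinely violate strict positivity, and the theory does not say which zeros are harmless. Overlap in the treatment is not enough. In the front-door model, half of the population may be treated, and yet the effect is not identified if the mediator copies the treatment. Nor can the answer be read from one identifying formula, since formulas that agree on positive distributions can need different conditions.

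We solve this problem for every intervention in every acyclic causal graph, taking overlap in its usual sequential form: a variable has overlap if each of its values has positive probability given the observed past.

\paragraph{Contribution 1: Identification.} We characterize the sets of variables whose overlap identifies an effect (Theorem~\ref{thm:id}). The classical theorem is the case in which the set contains every variable. When the criterion holds, a small non-overlap subpopulation yields narrow bounds (Theorem~\ref{thm:bounds}). When it fails, the identified set can have constant width even though overlap holds everywhere for the chosen variables. This settles the suggestion of \citet{susmann} for counterfactual means defined by causal graphs.

\paragraph{Contribution 2: Estimation and inference.} For every effect satisfying the criterion, we construct a debiased estimator whose bias is quadratic in the error of a pilot distribution (Theorem~\ref{thm:est}). Its guarantee makes no overlap assumption on the truth, and its constant does not depend on the number of covariate values. It leads to finite-sample confidence intervals.

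\paragraph{Contribution 3: Optimality.} For every graph and all sufficiently small overlap levels, including zero, we determine the worst-case condition number and the minimax risk up to factors that do not depend on the levels or the sample size (Theorem~\ref{thm:opt}). Both are functions of the effective overlap alone.

\paragraph{Prior Work} Worst-case bounds for bounded outcomes go back to \citet{manski}. Recent work on limited overlap treats particular estimands: the ATE \citep{susmann,dorn}, modified treatment policies \citep{koo}, and longitudinal strategies \citep{cao}. \citet{duarte} compute sharp bounds for a given discrete distribution by polynomial programming, which does not provide a graphical criterion.

In the graphical literature, \citet{kivva} showed that ignoring positivity can make identification algorithms unsound. The closest work to Theorem~\ref{thm:id} is \citet{hwang}, who give sound rules for identification under weakened positivity. \citet{chen} study the different question of what is gained by knowing that certain variables are deterministic. To our knowledge, no completeness theorem was available for overlap imposed on an arbitrary set of variables. On the quantitative side, \citet{schulman} showed that identification can be very ill-conditioned, and \citet{bhattacharyya} gave sample size upper bounds under strong positivity. \citet{jung} and \citet{bhattacharya} construct estimators for general identified effects under positivity.

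Our proofs use several earlier ideas. The two steps of Algorithm~\ref{alg:reduce} are versions of the marginalization and fixing operations of \citet{tian} and \citet{richardson}. The debiasing step is that of \citet{rrz}. The lower bound builds on the parity models of \citet{shpitser}; see also \citet{evans}. The new ingredients are the notion of a gate, which makes the criterion exact, and a construction that superimposes all obstructions in one model, which makes the rates exact.

Section~\ref{sec:background} gives the setting. Section~\ref{sec:bounds} presents the criterion and the bounds, Section~\ref{sec:estimation} the estimator, and Section~\ref{sec:opt} the matching lower bounds. Section~\ref{sec:examples} works through examples, and Section~\ref{sec:discussion} discusses limitations. Longer proofs are in the appendix.

\section{Background}
\label{sec:background}

We observe independent copies of $(V_1,\dots,V_m)$, listed in temporal order, where $V_i$ takes values in a finite set $\cV_i$. We identify variables with their indices and write $V=\{1,\dots,m\}$. A known graph on $V$ has directed edges, which point forward in time, and bidirected edges, which mark possible unmeasured confounding. The parents of $i$ are denoted $\pa(i)$.

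\begin{assumption}[Causal graph]\label{as:graph}
There is a vector $U$ of independent unobserved variables such that each $V_i$ is drawn in turn from a distribution $f_i(\cdot\mid V_{\pa(i)},U)$. If $f_i$ and $f_l$, $i\ne l$, depend on a common component of $U$, then $i\leftrightarrow l$ is an edge. An intervention replaces the mechanisms of its targets and leaves the others unchanged.
\end{assumption}

A \emph{model} $\cM$ is a choice of the law of $U$ and of the mechanisms. Its observed law is denoted $p$. Fix disjoint sets $A$ of treatments and $Y$ of outcomes. The estimand is the counterfactual mean
\[
\psi=\E\{g(V_Y)\mid \mathrm{do}(V_A=a)\}.
\]
Bounds and estimators for contrasts such as the ATE follow by subtraction.

\begin{assumption}[Bounded outcome]\label{as:bounded}
The known function $g$ takes values in $[0,1]$.
\end{assumption}

Assumptions~\ref{as:graph} and \ref{as:bounded} hold throughout. Every variable has a \emph{propensity score} $\pi_i(v)=\bbP(V_i=v\mid V_{<i})$. Choose levels $c=(c_1,\dots,c_m)$ with $0\le c_i\le 1/|\cV_i|$. The next assumption is made only where stated.

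\begin{assumption}[Overlap at levels $c$]\label{as:overlap}
Almost surely, $\pi_i(v)\ge c_i$ for all $i$ and all $v\in\cV_i$.
\end{assumption}

Let $\cO(c)$ be the set of all laws on $\prod_i\cV_i$ with this property, whether or not they arise from the graph. It is the convex set defined by $p(v_{\le i})\ge c_i\,p(v_{<i})$.

\begin{remark}[Levels of overlap]
Setting $c_i=0$ assumes nothing about $V_i$, which may then be a function of its past. The usual overlap assumption takes $c_i>0$ for the treatments only. Strict positivity takes $c_i>0$ for every variable. Small positive levels describe practical violations.
\end{remark}

\paragraph{Notation} The \emph{districts} of a set $R\subseteq V$ are its connected components under the bidirected edges with both ends in $R$. We write $u_i=1/|\cV_i|$ for the uniform probability on $\cV_i$, $h(p,q)=\|\sqrt p-\sqrt q\|_2$ for the Hellinger distance, and $\bbP_n$ for a sample mean. Thus $h^2(p,q)\le\|p-q\|_1\le2h(p,q)$ for probability laws. Unless stated otherwise, $\lesssim$ and $\asymp$ hide constants depending only on $m$. Conditional laws given null events are taken to be uniform when no other choice is specified.

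\section{Non-overlap bounds}
\label{sec:bounds}

\subsection{Which variables need overlap}

Let $D$ be the set of variables that have a directed path to $Y$, possibly of length zero, containing no treatment. Let $D_1,\dots,D_k$ be the districts of $D$.

\begin{definition}\label{def:cut}
Fix $j$ and consider sets $R$ with $D_j\subseteq R\subseteq V$.
\begin{enumerate}
\item A \emph{gate} of $R$ is a variable in $R\setminus D_j$ that is the last member of its district in $R$.
\item $R$ is an \emph{obstruction} for $D_j$ if it contains a treatment and every variable in $R\setminus D_j$ has a child in $R$.
\item A \emph{cut} for $D_j$ is a set that contains a gate of every obstruction for $D_j$.
\end{enumerate}
The \emph{effective overlap} is
\begin{equation}\label{eq:rho}
\rho=\rho(c)=\min_{1\le j\le k}\ \ \max_{I\text{ a cut for }D_j}\ \prod_{i\in I}c_i,
\end{equation}
where an empty product is one and the maximum is zero if there is no cut.
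\end{definition}

An obstruction can carry to $D_j$ a signal that reveals whether an intervention has taken place. If all its gates are deterministic, the signal never occurs in observational data, so the response of $D_j$ to it cannot be learned. Overlap at any one gate makes the signal occur spontaneously.

There may be exponentially many obstructions, but cuts are easy to recognize.

\begin{algorithm}[Reduction]\label{alg:reduce}
Given $j$ and $I\subseteq V$, start from $R=V$ and $J=\emptyset$. Apply the following steps, in any order, until neither is possible.
\begin{enumerate}
\item Prune: delete from $R$ a variable outside $D_j$ that has no child in $R$.
\item Randomize: move from $R$ to $J$ a gate of $R$ that belongs to $I$.
\end{enumerate}
The algorithm succeeds if the final $R$ contains no treatment.
\end{algorithm}

\begin{lemma}\label{lem:greedy}
Algorithm~\ref{alg:reduce} succeeds if and only if $I$ is a cut for $D_j$.
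\end{lemma}
\begin{proof}
If it fails, the final $R$ is an obstruction with no gate in $I$. Conversely, let $R_0$ be an obstruction with no gate in $I$, and suppose $R_0\subseteq R$ at some stage. No member of $R_0\setminus D_j$ can be pruned, since it has a child in $R_0$. A member of $R_0$ that is a gate of $R$ is also a gate of $R_0$, so it cannot be randomized. Hence $R_0\subseteq R$ at every stage, and the algorithm fails.
\end{proof}

The algorithm takes at most $m$ steps, so the following criterion can be checked in polynomial time.

\begin{theorem}[Complete criterion]\label{thm:id}
Let $O\subseteq V$.
\begin{enumerate}
\item Suppose $O$ is a cut for every $D_j$. If a model has $\min_v\pi_i(v)>0$ almost surely for all $i\in O$, then every model with the same observed law has the same $\psi$.
\item Suppose $O$ is not a cut for some $D_j$. Then, for suitable sets $\cV_i$ with binary treatments and a suitable $g$, two models have the same observed law, satisfy $\min_v\pi_i(v)\gtrsim1$ for all $i\in O$, and have $|\psi-\psi'|\gtrsim1$.
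\end{enumerate}
\end{theorem}

Equivalently, Assumption~\ref{as:overlap} guarantees identification exactly when $\rho(c)>0$. For $O=V$, the criterion fails only if some obstruction has no gate. Such an obstruction is connected by bidirected edges, and we recover the hedge criterion of \citet{shpitser}. At the other extreme is the assumption most often made in practice.

\begin{corollary}[Treatment overlap identifies only adjustment]\label{cor:adjust}
Let there be one treatment $A$ and one outcome $Y$, with $A$ an ancestor of $Y$. Let $R$ consist of $Y$ and its ancestors, and let $X$ collect the members of $R$ that precede $A$. Overlap in $A$ alone guarantees identification if and only if $A$ is the last member of its district in $R$. In that case $\psi=\E[\E\{g(Y)\mid A=a,X\}]$. Otherwise, the ATE of a binary treatment is not identified in general either.
\end{corollary}

\subsection{Valid bounds without overlap}

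Suppose $\rho(c)>0$, and let $I_j$ be a cut attaining the maximum in \eqref{eq:rho}. We now turn the reduction into a formula that can be applied to any law in $\cO(c)$.

\begin{algorithm}[Plug-in functional]\label{alg:plugin}
Given $\tilde p\in\cO(c)$, do the following for each $j$.
\begin{enumerate}
\item Run Algorithm~\ref{alg:reduce} with $I=I_j$, maintaining a law $\tilde q$ on the variables $R\cup J$ that starts at $\tilde p$. When $i$ is pruned, sum it out. When $i$ is randomized, replace its conditional law given the earlier variables by $u_i$, keeping the other sequential conditionals.
\item Sum out the members of $J$ outside $D\cup A$. Call the result $\tilde q_j$ and its set of variables $E_j$. Call the final values of $R$ and $J$, before this summation, $R_j$ and $J_j$.
\item For $i\in D_j$, let $\tilde k_i$ be the conditional law of $V_i$ given the earlier variables under $\tilde q_j$.
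\end{enumerate}
Put $\tilde\mu=\I(v_A=a)\prod_{i\in D}\tilde k_i$, a law on $D\cup A$, and return $\Psi(\tilde p)=\E_{\tilde\mu}\,g(V_Y)$.
\end{algorithm}

Each member of $R_j$ has a directed path to $D_j$ within $R_j$, which contains no treatment. Hence $R_j\subseteq D$ and $E_j\subseteq D\cup A$, so $\tilde\mu$ is well defined.

To quantify violations of overlap, let $\eta_i=\bbP\{\min_v\pi_i(v)<c_i\}$ be the size of the non-overlap subpopulation for $V_i$, and define the \emph{overlap deficit}
\[
\delta(c)=\sum_i\E\sum_{v\in\cV_i}\{c_i-\pi_i(v)\}_+\ \le\ \sum_i c_i(|\cV_i|-1)\,\eta_i\ \le\ \sum_i\eta_i .
\]
Repair each propensity score by raising the entries below $c_i$ to $c_i$, taking the required mass from the other entries in proportion to their excess over $c_i$. The product of the repaired scores is a law $p^c\in\cO(c)$.

\begin{theorem}[Non-overlap bounds]\label{thm:bounds}
Let $\rho(c)>0$ and $C_1=\sum_j|D_j|\,3^{|I_j|}$. For every model and every $\tilde p\in\cO(c)$,
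\begin{equation}\label{eq:lip}
|\psi-\Psi(\tilde p)|\le C_1\,\|p-\tilde p\|_1/\rho(c).
\end{equation}
Moreover, $\|p-p^c\|_1\le2\delta(c)$. Therefore, with no overlap assumption,
\begin{equation}\label{eq:bounds}
\psi\in\left[\Psi(p^c)-\frac{2C_1\,\delta(c)}{\rho(c)},\ \ \Psi(p^c)+\frac{2C_1\,\delta(c)}{\rho(c)}\right].
\end{equation}
\end{theorem}

The endpoints depend only on the observed law. In the setting of \citet{susmann}, take a positive level for the binary treatment only. Then $\rho=c_A$ and $\delta\le c_A\eta_A$, so \eqref{eq:bounds} recovers their width up to a constant factor.

\begin{remark}[Continuous covariates]
The constants in Theorems~\ref{thm:bounds} and \ref{thm:est} do not depend on the sizes of the sets $\cV_i$. A non-treatment variable with $c_i=0$ may also be continuous. If its mechanism is a density with respect to a $\sigma$-finite measure, the proofs hold with integrals in place of sums and any fixed versions of the conditional densities.
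\end{remark}

\section{Estimation and inference}
\label{sec:estimation}

\subsection{A debiased estimator}

Let $\tilde p\in\cO(c)$ be a pilot learned from separate data. It need not respect the graph. We build a correction $\varphi_i$ for each $i\in D_j$ in two stages.

Let $w$ denote the values of the variables in $D\cup A$ that precede $i$, and $x$ the part of $w$ in $E_j$. Let $\tilde g_i(w,v_i)$ be the mean of $g$ when later treatments are set according to $a$ and later members $l$ of $D$ are drawn from $\tilde k_l$. Put $K_j=\prod_{l\in E_j\setminus R_j}|\cV_l|$ and $\omega_i(x)=\min\{K_j,\ \tilde\mu(x)/\tilde q_j(x)\}$, taking $\omega_i(x)=K_j$ if $\tilde q_j(x)=0$. The first stage is
\begin{equation}\label{eq:phi}
\phi_i(x,v_i)=\omega_i(x)\sum_w\tilde\mu(w\mid x)\Big\{\tilde g_i(w,v_i)-\sum_{v}\tilde k_i(v\mid x)\,\tilde g_i(w,v)\Big\}.
\end{equation}

The second stage passes backward through the steps that produced $\tilde q_j$. A summation step leaves the function unchanged. Suppose a step randomized $V_l$, and let $\tilde q$ be the law just before it. Let $s$ denote the variables before $l$, let $z=v_l$, and write $\tilde\pi=\tilde q(z\mid s)$ and $\bar\phi(s,z)=\E_{\tilde q}(\phi\mid s,z)$. Replace the current function $\phi$ by
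\begin{equation}\label{eq:aipw}
\phi^*=\sum_{z'}u_l\,\bar\phi(s,z')+\frac{u_l}{\tilde\pi}\{\phi-\bar\phi(s,z)\}.
\end{equation}
The function obtained at the end is $\varphi_i$. Put $\varphi=\sum_{i\in D}\varphi_i$, and let $\widehat\psi$ be $\Psi(\tilde p)+\bbP_n\varphi$, truncated to $[0,1]$.

\begin{theorem}[Debiased estimation]\label{thm:est}
Let $\rho=\rho(c)>0$ and $\epsilon=h(\tilde p,p)$. There is a constant $C_2$, depending only on $m$, such that for every model, conditionally on the pilot,
\[
|\Psi(\tilde p)+\E_p\varphi-\psi|\le C_2\frac{\epsilon^2}{\rho}
\qquad\text{and}\qquad
\{\E(\widehat\psi-\psi)^2\}^{1/2}\le C_2\left(\frac1{\sqrt{n\rho}}+\frac{\epsilon^2}{\rho}\right).
\]
\end{theorem}

For fixed $\rho>0$, the familiar condition $\epsilon=o(n^{-1/4})$ thus makes the bias negligible for every identified effect. Violations of overlap enter through $\epsilon$. Given any estimate $\hat p$, let $\tilde p$ minimize $h(\cdot,\hat p)$ over $\cO(c)$. Comparing $\tilde p$ with $p^c$ gives
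\begin{equation}\label{eq:proj}
h(\tilde p,\hat p)\le h(\hat p,p)+\sqrt{2\delta(c)},\qquad \epsilon\le2h(\hat p,p)+\sqrt{2\delta(c)}.
\end{equation}
The error is then at most a constant times
\[
\underbrace{\delta(c)/\rho}_{\text{non-overlap}}\ +\ \underbrace{h^2(\hat p,p)/\rho}_{\text{pilot error}}\ +\ \underbrace{(n\rho)^{-1/2}}_{\text{sampling error}}.
\]

\subsection{Confidence intervals}

\begin{corollary}[Finite-sample coverage]\label{cor:ci}
Let $N=\prod_i|\cV_i|$, and let $\hat p$ be the empirical law of a training sample of size $n$. Choose $c$ with $\rho(c)>0$ from the training sample in any way, and let $\tilde p$ be as in \eqref{eq:proj}. Put $\hat\epsilon=h(\tilde p,\hat p)+\sqrt{2N/(n\tau)}$. Under every model, the interval
\[
\widehat\psi\ \pm\ C_2\sqrt{2/\tau}\,\big\{(n\rho)^{-1/2}+\hat\epsilon^2/\rho\big\}
\]
contains $\psi$ with probability at least $1-\tau$.
\end{corollary}
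\begin{proof}
We have $\E h^2(\hat p,p)\le\sum_{v:p(v)>0}\E\{\hat p(v)-p(v)\}^2/p(v)\le N/n$. By Markov's inequality, $\epsilon\le\hat\epsilon$ with probability at least $1-\tau/2$, whichever $c$ is chosen. Now apply Theorem~\ref{thm:est} and Chebyshev's inequality conditionally on the training sample.
\end{proof}

The width depends only on the training sample, so one may choose the levels that minimize it.

\section{Optimality across overlap regimes}
\label{sec:opt}

The preceding bounds come from one particular formula. The next theorem shows that no other formula or estimator has a better dependence on overlap. Let $\mathfrak M(c)$ be the class of models satisfying Assumption~\ref{as:overlap}.

\begin{theorem}[Exact cost of weak overlap]\label{thm:opt}
Fix any graph, any $A$, $a$ and nonempty $Y$, and an integer $L\ge2^m+2$. Let every $\cV_i$ have $2^L$ elements. There is an outcome function $g$ such that, for all $c\in[0,2^{-4m-L}]^m$, all $\varepsilon\ge0$ and all $n\ge1$,
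\begin{align}
\sup\big\{|\psi(\cM)-\psi(\cM')|:\ \cM,\cM'\in\mathfrak M(c),\ \|p-p'\|_1\le\varepsilon\big\}&\asymp\min\Big\{1,\frac{\varepsilon}{\rho(c)}\Big\},\label{eq:modulus}\\
\inf_{\widehat\psi}\ \sup_{\cM\in\mathfrak M(c)}\E|\widehat\psi-\psi|&\asymp\min\Big\{1,\frac1{\sqrt{n\rho(c)}}\Big\}.\label{eq:minimax}
\end{align}
The constants depend only on $m$ and $L$. Both right-hand sides are read as one when $\rho(c)=0$. The upper bounds hold for every $g$.
\end{theorem}

The theorem covers strong, weak and absent overlap at once, because the levels may tend to zero at unrelated rates or equal zero. In each case $n\rho$ is the effective sample size. For example, suppose all levels equal $c$ and a cut exists for every district. Then the sample size needed for a fixed small error is of order $c^{-\kappa}$, where $\kappa$ is the largest, over $j$, of the minimum size of a cut for $D_j$.

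\section{Examples}
\label{sec:examples}

\paragraph{Front door.} Take $A\to M\to Y$ and $A\leftrightarrow Y$. The district $\{M\}$ has one obstruction, $\{A,M\}$, with gate $A$. The district $\{Y\}$ has one obstruction, $\{A,M,Y\}$, with gate $M$. Thus $\rho=\min(c_A,c_M)$. The front-door formula conditions on $A$ and $M$ jointly, but the cost is not the product of their levels.

\paragraph{Napkin.} Take $W\to Z\to A\to Y$, $W\leftrightarrow A$ and $W\leftrightarrow Y$. Here $D=\{Y\}$. The obstruction $\{A,Y\}$ has the single gate $A$, and $\{W,Z,A,Y\}$ has the single gate $Z$. Thus $\rho=c_Ac_Z$. Now insert a variable, so that $Z\to M\to A$ replaces $Z\to A$. Overlap in either $Z$ or $M$ will do, and $\rho=c_A\max(c_Z,c_M)$. If also $Z\leftrightarrow M$, then $Z$ ceases to be a gate of the full obstruction, and $\rho=c_Ac_M$.

\paragraph{No unmeasured confounding.} Without bidirected edges, each $D_j$ is a single variable. Its cuts are the sets that meet every directed path to it from a treatment, not counting the final vertex. So $\rho$ can be computed from minimum vertex cuts with weights $\log(1/c_i)$.

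\paragraph{Longitudinal treatments.} For $t=1,\dots,T$ with $T\ge2$, take $X_t\to A_t\to X_{t+1}$ and $X_t\to X_{t+1}$, with outcome $X_{T+1}$. Give all treatments level $c_A$ and all covariates level $c_X$. The previous example gives $\rho=\max(c_A^T,\ c_Xc_A)$. Overlap in the covariates can therefore replace overlap in the whole treatment history, in line with the efficiency bounds of \citet{kallus}. If the edges $X_t\leftrightarrow X_{t+1}$ are added, $D$ becomes one district and each $D\cup\{A_t\}$ is an obstruction with the single gate $A_t$. Then $\rho=c_A^T$, however good the covariate overlap. This parallels the difficulty caused by hidden states in \citet{hu}.

\section{Discussion}
\label{sec:discussion}

The results tell an analyst which propensity scores to examine: those of a cut for each district, which need not be the treatments. If these scores are rarely small, the effect is tightly bounded, whatever zeros occur among the other variables. If the variables with overlap do not form such cuts, no argument based only on the graph and on that overlap can identify the effect.

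Several limits should be noted. The interval \eqref{eq:bounds} is generally not the sharp identified set at a given law, and a particular law can be identified even when the criterion fails. The constants grow quickly with $m$, so Theorem~\ref{thm:opt} describes a fixed graph as overlap deteriorates, and the interval of Corollary~\ref{cor:ci} is conservative. The quantitative lower bounds use variables with many values, and smaller sets $\cV_i$ could make some problems easier. We give a polynomial-time test of $\rho>0$, but not a polynomial-time method for finding the best cuts in general. Finally, overlap here concerns all values of a variable given its whole past. A complete theory for conditions on individual values, or for continuous gates, remains open.

\begin{thebibliography}{99}\small
\bibitem[Bhattacharya et~al.(2022)]{bhattacharya} R.~Bhattacharya, R.~Nabi and I.~Shpitser. Semiparametric inference for causal effects in graphical models with hidden variables. \emph{Journal of Machine Learning Research}, 23, 2022.
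\bibitem[Bhattacharyya et~al.(2022)]{bhattacharyya} A.~Bhattacharyya, S.~Gayen, S.~Kandasamy, V.~Raval and N.~V. Vinodchandran. Efficient interventional distribution learning in the PAC framework. \emph{AISTATS}, 2022.
\bibitem[Cao(2026)]{cao} C.~Cao. Where the data end and the mechanism begins: doubly robust causal digital twins for treatment strategies. arXiv:2610.31706, 2026.
\bibitem[Chen and Darwiche(2024)]{chen} Y.~Chen and A.~Darwiche. Identifying causal effects under functional dependencies. \emph{NeurIPS}, 2024.
\bibitem[Dorn(2025)]{dorn} J.~Dorn. How much weak overlap can doubly robust t-statistics handle? arXiv:2504.13273, 2025.
\bibitem[Duarte et~al.(2024)]{duarte} G.~Duarte, N.~Finkelstein, D.~Knox, J.~Mummolo and I.~Shpitser. An automated approach to causal inference in discrete settings. \emph{Journal of the American Statistical Association}, 119, 2024.
\bibitem[Evans(2021)]{evans} R.~J. Evans. Dependency in DAG models with hidden variables. \emph{UAI}, 2021.
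\bibitem[Hu and Wager(2023)]{hu} Y.~Hu and S.~Wager. Off-policy evaluation in partially observed Markov decision processes under sequential ignorability. \emph{Annals of Statistics}, 51, 2023.
\bibitem[Huang and Valtorta(2006)]{huang} Y.~Huang and M.~Valtorta. Identifiability in causal Bayesian networks: a sound and complete algorithm. \emph{AAAI}, 2006.
\bibitem[Hwang et~al.(2024)]{hwang} I.~Hwang, Y.~Choe, Y.~Kwon and S.~Lee. On positivity condition for causal inference. \emph{ICML}, 2024.
\bibitem[Jung et~al.(2021)]{jung} Y.~Jung, J.~Tian and E.~Bareinboim. Estimating identifiable causal effects through double machine learning. \emph{AAAI}, 2021.
\bibitem[Kallus and Uehara(2020)]{kallus} N.~Kallus and M.~Uehara. Double reinforcement learning for efficient off-policy evaluation in Markov decision processes. \emph{Journal of Machine Learning Research}, 21, 2020.
\bibitem[Kivva et~al.(2022)]{kivva} Y.~Kivva, E.~Mokhtarian, J.~Etesami and N.~Kiyavash. Revisiting the general identifiability problem. \emph{UAI}, 2022.
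\bibitem[Koo et~al.(2026)]{koo} T.~Koo, E.~A. Stuart, K.~E. Rudolph and C.~H. Miles. Causal effects of modified treatment policies under positivity violations: partial identification and inference. arXiv:2608.23971, 2026.
\bibitem[Manski(1990)]{manski} C.~F. Manski. Nonparametric bounds on treatment effects. \emph{American Economic Review}, 80, 1990.
\bibitem[Richardson et~al.(2023)]{richardson} T.~S. Richardson, R.~J. Evans, J.~M. Robins and I.~Shpitser. Nested Markov properties for acyclic directed mixed graphs. \emph{Annals of Statistics}, 51, 2023.
\bibitem[Robins et~al.(1994)]{rrz} J.~M. Robins, A.~Rotnitzky and L.~P. Zhao. Estimation of regression coefficients when some regressors are not always observed. \emph{Journal of the American Statistical Association}, 89, 1994.
\bibitem[Schulman and Srivastava(2016)]{schulman} L.~J. Schulman and P.~Srivastava. Stability of causal inference. \emph{UAI}, 2016.
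\bibitem[Shpitser and Pearl(2006)]{shpitser} I.~Shpitser and J.~Pearl. Identification of joint interventional distributions in recursive semi-Markovian causal models. \emph{AAAI}, 2006.
\bibitem[Susmann et~al.(2025)]{susmann} H.~P. Susmann, A.~McClean and I.~D\'{\i}az. Non-overlap average treatment effect bounds. arXiv:2509.20206, 2025.
\bibitem[Tian and Pearl(2002)]{tian} J.~Tian and J.~Pearl. A general identification condition for causal effects. \emph{AAAI}, 2002.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Preliminaries}

Following \citet{tian}, put $Q[S](v)=\E\prod_{i\in S}f_i(v_i\mid v_{\pa(i)},U)$ for $S\subseteq V$. This depends only on the values of $S$ and its parents. Assumption~\ref{as:graph} gives two identities.
\begin{itemize}
\item[(Q1)] If no bidirected edge joins the disjoint sets $S$ and $S'$, then $Q[S\cup S']=Q[S]\,Q[S']$.
\item[(Q2)] If $i\in S$ has no child in $S$, then $\sum_{v_i}Q[S]=Q[S\setminus i]$.
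\end{itemize}
We have $p=Q[V]$. All parents of $D$ lie in $D\cup A$, so the law of $V_{D\cup A}$ under the intervention is $\mu=\I(v_A=a)\,Q[D]$, and $\psi=\E_\mu g$.

For $r\in\{1,2\}$, let $d_r(q,q')=\|q^{1/r}-q'^{1/r}\|_r$, so that $d_1$ is the $L_1$ distance and $d_2=h$. These metrics do not increase under marginalization. They are unchanged when both arguments are extended by the same conditional law. Suppose $q=\alpha\beta$ and $\tilde q=\tilde\alpha\tilde\beta$ are factorizations into a marginal and any version of the conditional. The triangle inequality then gives
\begin{equation}\label{eq:cond}
\max\{d_r(\alpha\beta,\alpha\tilde\beta),\ d_r(\tilde\alpha\beta,\tilde\alpha\tilde\beta)\}\le d_r(q,\tilde q)+d_r(\alpha,\tilde\alpha)\le2d_r(q,\tilde q).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:bounds}}

Fix $j$. We compare the working law $\tilde q$ of Algorithm~\ref{alg:plugin} with a true interventional law.

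\emph{Step 1: the true laws.} At every stage, all parents of $R$ lie in $R\cup J$. Hence $q=Q[R]\prod_{l\in J}u_l$ is a law on $R\cup J$, which initially equals $p$. By (Q2), its marginal on the variables up to any time has the same form, with $R$ and $J$ truncated at that time. Also by (Q2), pruning $i$ sums it out of $q$.

Suppose $i$ is randomized, and let $S$ be its district in $R$. Since $i$ is last in $S$, (Q2) shows that $\pi=Q[S]/Q[S\setminus i]$ is a distribution for $v_i$ depending only on earlier variables. (Take it to be uniform when the denominator vanishes.) By (Q1), $Q[R]=\pi\,Q[R\setminus i]$. Under the new law $q'$, the variable $V_i$ is uniform and independent of its past. We can therefore write
\begin{equation}\label{eq:fix}
q'=\alpha\,u_i\,\beta\qquad\text{and}\qquad q=\alpha\,\pi\,\beta,
\end{equation}
where $\alpha$ is the law of the earlier variables and $\beta$ is a conditional law of the later ones. No positivity has been used.

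All parents of $R_j$ lie in $E_j$. After the final summation, the true law is thus $q_j=Q[R_j]/K_j$ on $E_j$, where $K_j=\prod_{l\in E_j\setminus R_j}|\cV_l|$.

\emph{Step 2: growth of the error.} At every stage, $\tilde q(v_{\le l})\ge c_l\,\tilde q(v_{<l})$ for each $l\in R$. This holds initially and is preserved by summing out another variable. Randomizing a later variable changes neither side. Randomizing an earlier one multiplies both sides by the same factor.

So, when $i$ is randomized, $\tilde q=\tilde\alpha\tilde\pi\tilde\beta$ with $\tilde\pi\ge c_i>0$, and $\tilde q'=\tilde\alpha u_i\tilde\beta$. Put $\lambda_i=u_i/c_i\ge1$. Since $u_i\le\lambda_i\tilde\pi$, \eqref{eq:cond} and \eqref{eq:fix} give
\begin{equation}\label{eq:step}
d_r(q',\tilde q')\le d_r(\alpha,\tilde\alpha)+\lambda_i^{1/r}\,d_r(\tilde\alpha\tilde\pi\beta,\tilde\alpha\tilde\pi\tilde\beta)\le3\lambda_i^{1/r}\,d_r(q,\tilde q).
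\end{equation}
Summation steps do not increase the distance. Since $E_j\setminus R_j\subseteq J_j\subseteq I_j$,
\begin{equation}\label{eq:budget}
K_j\prod_{l\in J_j}\lambda_l\le\prod_{l\in J_j}c_l^{-1}\le1/\rho.
\end{equation}
It follows that
\begin{equation}\label{eq:qj}
K_j^{1/r}\,d_r(q_j,\tilde q_j)\le3^{|I_j|}\rho^{-1/r}\,d_r(p,\tilde p).
\end{equation}

\emph{Step 3: assembling the districts.} For $i\in D_j$, define
\[
k_i=\frac{Q[\{l\in D_j:l\le i\}]}{Q[\{l\in D_j:l<i\}]},
\]
taken to be uniform when the denominator vanishes. It is a distribution for $v_i$ that depends only on the values $x$ of the earlier variables in $E_j$. No bidirected edge joins $D_j$ to $D\setminus D_j$, and $R_j\subseteq D$. So (Q1) shows both that $\mu=\I(v_A=a)\prod_{i\in D}k_i$ and that $k_i$ is a version of $q_j(v_i\mid x)$.

We claim that
\begin{equation}\label{eq:dom}
\mu(v_{E_j})\le Q[R_j]=K_j\,q_j(v_{E_j}).
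\end{equation}
Write $\mu$ as the expectation of a product of mechanisms, with indicators for the treatments. Bound the factors for $E_j\setminus R_j$ by one. Then sum the variables outside $E_j$ in reverse time order. None is a parent of $R_j$, so each contributes a factor one. This proves \eqref{eq:dom}, which passes to marginals.

Now change $\tilde\mu$ into $\mu$ by replacing $\tilde k_i$ with $k_i$, one variable at a time in increasing order. The distance covered by the replacement at $i\in D_j$ is
\[
\Big\{\sum_x\mu(x)\,d_r^r\big(k_i(\cdot\mid x),\tilde k_i(\cdot\mid x)\big)\Big\}^{1/r}\le2K_j^{1/r}\,d_r(q_j,\tilde q_j),
\]
by \eqref{eq:dom} and \eqref{eq:cond}. Summing and using \eqref{eq:qj},
\begin{equation}\label{eq:mu}
d_r(\mu,\tilde\mu)\le2C_1\rho^{-1/r}\,d_r(p,\tilde p).
\end{equation}
Since $g\in[0,1]$, we have $|\psi-\Psi(\tilde p)|\le d_1(\mu,\tilde\mu)/2$, which proves \eqref{eq:lip}.

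\emph{Step 4: the repaired law.} Repairing $\pi_i$ moves it by $2\sum_v\{c_i-\pi_i(v)\}_+$ in $L_1$. Passing from $p^c$ to $p$ one factor at a time, as in Step 3, gives $\|p-p^c\|_1\le2\delta(c)$. This proves \eqref{eq:bounds}. \qed

\subsection{Proof of Theorem~\ref{thm:est}}

\emph{Step 1: the first stage.} For $i\in D_j$, put $\Delta_i(w)=\sum_v(k_i-\tilde k_i)(v\mid x)\,\tilde g_i(w,v)$. The successive replacements used above give
\begin{equation}\label{eq:tele}
\psi-\Psi(\tilde p)=\sum_{i\in D}\sum_w\mu(w)\,\Delta_i(w).
\end{equation}
By \eqref{eq:phi}, $\E_{q_j}\phi_i=\sum_w\mu'(w)\Delta_i(w)$, where $\mu'(w)=\omega_i(x)\,q_j(x)\,\tilde\mu(w\mid x)$.

Let $h_x=h\big(k_i(\cdot\mid x),\tilde k_i(\cdot\mid x)\big)$, so that $|\Delta_i(w)|\le h_x$. The $x$-marginals of $\mu$ and $\mu'$ are both at most $K_jq_j$. The Cauchy--Schwarz inequality and \eqref{eq:cond} therefore give
\[
\Big|\sum_w(\mu-\mu')\Delta_i\Big|\le h(\mu,\mu')\Big\{4K_j\sum_xq_j(x)h_x^2\Big\}^{1/2}\le4\,h(\mu,\mu')\sqrt{K_j}\,h(q_j,\tilde q_j),
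\]
where $h(\mu,\mu')$ is computed on the variables $w$. We have $\omega_i\tilde q_j=\min(\tilde\mu,K_j\tilde q_j)$ and $\mu\le K_jq_j$. Hence, at each $x$,
\begin{align*}
\big|\sqrt{\tilde\mu}-\sqrt{\omega_iq_j}\big|&\le\big(\sqrt{\tilde\mu}-\sqrt{K_j\tilde q_j}\big)_++\sqrt{K_j}\,\big|\sqrt{\tilde q_j}-\sqrt{q_j}\big|\\
&\le\big|\sqrt{\tilde\mu}-\sqrt\mu\big|+2\sqrt{K_j}\,\big|\sqrt{\tilde q_j}-\sqrt{q_j}\big|.
\end{align*}
Since $\mu'$ and $\tilde\mu$ have the same conditional given $x$, this implies $h(\mu,\mu')\le2h(\mu,\tilde\mu)+2\sqrt{K_j}\,h(q_j,\tilde q_j)$. By \eqref{eq:qj} and \eqref{eq:mu} with $r=2$,
\begin{equation}\label{eq:stage1}
\Big|\sum_w\mu(w)\Delta_i(w)-\E_{q_j}\phi_i\Big|\lesssim\epsilon^2/\rho.
\end{equation}
Also, $|\phi_i|\le\omega_i\le K_j$, and $\E_{\tilde q_j}\phi_i^2\le K_j\sum_x\tilde\mu(x)=K_j$.

\emph{Step 2: one backward step.} Consider the randomization of $V_l$, in the notation of \eqref{eq:fix} and \eqref{eq:aipw}. Clearly $\|\phi^*\|_\infty\le3\lambda_l\|\phi\|_\infty$. The two terms of \eqref{eq:aipw} are orthogonal under $\tilde q$, so
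\[
\E_{\tilde q}(\phi^*)^2\le\E_{\tilde q'}\bar\phi^2+\lambda_l\,\E_{\tilde q'}(\phi-\bar\phi)^2\le\lambda_l\,\E_{\tilde q'}\phi^2.
\]
Direct substitution gives
\[
\E_{q'}\phi-\E_q\phi^*=\sum\alpha\,u_l\,(1-\pi/\tilde\pi)(\beta-\tilde\beta)\,\phi,
\]
where the sum is over all variables. Put $b=|\sqrt\pi-\sqrt{\tilde\pi}|$. Then $|\pi-\tilde\pi|\le2b\sqrt\pi+b^2$, and $\|\beta-\tilde\beta\|_1\le2\min\{1,h(\beta,\tilde\beta)\}$. By \eqref{eq:cond}, both $\sum_{s,z}\alpha b^2$ and $\sum_{s,z}\alpha\pi\,h^2(\beta,\tilde\beta)$ are at most $4h^2(q,\tilde q)$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:stage2}
|\E_{q'}\phi-\E_q\phi^*|\le24\,\lambda_l\,\|\phi\|_\infty\,h^2(q,\tilde q).
\end{equation}

\emph{Step 3: conclusion.} In \eqref{eq:stage2}, $\|\phi\|_\infty$ is at most $K_j$ times the product of $3\lambda$ over the later randomizations. By \eqref{eq:step}, $h^2(q,\tilde q)$ is at most $\epsilon^2$ times the product of $9\lambda$ over the earlier ones. So \eqref{eq:budget} shows that \eqref{eq:stage2} is $\lesssim\epsilon^2/\rho$. Summation steps preserve expectations. Together with \eqref{eq:tele} and \eqref{eq:stage1}, this proves the bias bound.

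Iterating the first two inequalities of Step 2 gives $\|\varphi\|_\infty\lesssim1/\rho$ and $\E_{\tilde p}\varphi^2\lesssim1/\rho$. Hence
\[
(\E_p\varphi^2)^{1/2}\le(\E_{\tilde p}\varphi^2)^{1/2}+\epsilon\|\varphi\|_\infty\lesssim\rho^{-1/2}+\epsilon/\rho.
\]
The root mean squared error is thus $\lesssim(n\rho)^{-1/2}+\epsilon/(\rho\sqrt n)+\epsilon^2/\rho$. The middle term is at most $1/(n\rho)+\epsilon^2/\rho$. Finally, $1/(n\rho)\le(n\rho)^{-1/2}$ when $n\rho\ge1$, and otherwise the claim follows from truncation. \qed

\subsection{Lemma: models that are hard to distinguish}

\begin{lemma}\label{lem:hard}
Fix $j$, a family $\cR$ of obstructions for $D_j$, and $\theta\in[0,1]^m$. Put $t=\sum_I\prod_{i\in I}\theta_i$, where the sum is over the sets $I$ that contain a gate of every $R\in\cR$. There are models $\cM_\sigma$, $0\le\sigma\le1$, and an outcome function $g$ with the following properties. Each variable consists of $|\cR|$ binary coordinates, plus at most two more if it belongs to $D$, and
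\begin{enumerate}
\item $\min_v\pi_i(v)\ge2^{-4m}\theta_i/|\cV_i|$ for every $i$;
\item $\|p_\sigma-p_0\|_1\le\sigma t$ and $\chi^2(p_\sigma\,\|\,p_0)\le\sigma^2t$;
\item $\psi(\cM_\sigma)-\psi(\cM_0)\gtrsim\sigma$.
\end{enumerate}
These properties are preserved if independent fair bits are appended to the variables.
\end{lemma}

\begin{proof}
The models have three layers. The first runs one parity check along each obstruction. The second lets $D_j$ respond only when all the checks fail together. The third carries the response to the outcome. No layer depends on a later layer.

\emph{Layer 1: parity checks.} Let $\oplus$ denote addition modulo two. For each $R\in\cR$ and $i\in R\setminus D_j$, choose one child $\mathrm{ch}_R(i)\in R$. Give each bidirected edge $e$ within $R$ an unobserved fair bit $U_e^R$. Give each variable $i$ private noise: $\nu_i\sim\mathrm{Bernoulli}(\theta_i)$, and fair bits $\xi_i^R$. All of these are independent, and the same $\nu_i$ is used for every $R$. For $i\in R$, set
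\[
\Lambda_i^R=\bigoplus_{l:\,\mathrm{ch}_R(l)=i}V_l^R\ \oplus\bigoplus_{e\subseteq R:\,e\ni i}U_e^R .
\]
The $R$-coordinate of variable $i$ is
\[
V_i^R=\begin{cases}\Lambda_i^R\oplus\nu_i\xi_i^R,& i\text{ a gate of }R,\\ \Lambda_i^R,& i\in R\setminus D_j\text{ not a gate},\\ \xi_i^R,&\text{otherwise.}\end{cases}
\]
Define $H^R=\bigoplus_{i\in D_j}\Lambda_i^R$ and $H=(H^R)_{R\in\cR}$. In $\bigoplus_{i\in R}\Lambda_i^R$, each edge bit appears twice, and each $V_l^R$ with $l\in R\setminus D_j$ appears once. Therefore, with or without intervention,
\begin{equation}\label{eq:check}
H^R=\bigoplus_{i\in R\setminus D_j}(V_i^R\oplus\Lambda_i^R).
\end{equation}

Without intervention, only gates with $\nu_i=1$ contribute to \eqref{eq:check}. So $H=\one$, the vector of all ones, requires $\{i:\nu_i=1\}$ to contain a gate of every $R\in\cR$. Thus
\begin{equation}\label{eq:rare}
\bbP(H=\one)\le t.
\end{equation}

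Under an intervention on $A$, fix all the noise and flip the assigned $R$-coordinate of the last treatment in $R$. This flips that treatment's term in \eqref{eq:check}. It does not change the terms of earlier treatments, the terms of non-treatments (which equal their noise), or any other check. Hence a fraction $2^{-|\cR|}$ of all treatment values gives $H=\one$. Averaging over the noise, some value $a$ satisfies
\begin{equation}\label{eq:common}
\bbP\{H=\one\mid\mathrm{do}(V_A=a)\}\ge2^{-|\cR|}.
\end{equation}
By relabeling the values of each treatment, we may take this to be the prescribed $a$.

\emph{Layer 2: the response.} Each $i\in D_j$ can compute $\Lambda_i=(\Lambda_i^R)_{R\in\cR}$ from its own inputs, but it cannot in general compute $H$. Give each bidirected edge $e$ within $D_j$ two further independent unobserved variables: a fair sign $W_e$, and a uniformly distributed guess $\Gamma_e$ of the whole array $(\Lambda_i)_{i\in D_j}$.

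Say that $i$ \emph{accepts} if the guesses on its edges all equal one array $\gamma$ with $\gamma_i=\Lambda_i$ and $\bigoplus_{l\in D_j}\gamma_l=\one$. If $D_j=\{i\}$, it accepts when $\Lambda_i=\one$. Since $D_j$ is connected, all its members accept exactly when $H=\one$ and every guess is correct. Given Layer 1, this has probability $\kappa_0\I(H=\one)$, where $\kappa_0\gtrsim1$ because $|\cR|\le2^m$.

Each $i\in D_j$ has an observed sign $B_i$, drawn with conditional mean
\[
\tfrac12\,\I(i\text{ accepts})\prod_{e\subseteq D_j:\,e\ni i}W_e,
\]
except that for the first member of $D_j$ this mean is multiplied by $\sigma$. The product of the $B_i$ over a nonempty proper subset of $D_j$ has mean zero, because some edge leaves the subset and its sign $W_e$ appears once. In the product over all of $D_j$, the signs $W_e$ cancel. Hence, given Layer 1, the law of $B=(B_i)_{i\in D_j}$ is
\begin{equation}\label{eq:B}
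2^{-|D_j|}\Big\{1+\sigma\kappa_1\,\I(H=\one)\prod_{i\in D_j}B_i\Big\},\qquad\kappa_1=2^{-|D_j|}\kappa_0.
\end{equation}
This also holds under the intervention, since $D$ contains no treatment.

\emph{Layer 3: transmission.} For each $i\in D\setminus Y$, choose one child $\mathrm{ch}(i)\in D$. Each $i\in D$ has an observed sign
\[
F_i=\zeta_iB_i\prod_{l:\,\mathrm{ch}(l)=i}F_l,
\]
where the $\zeta_i$ are independent signs with mean $1/2$, and $B_i=1$ for $i\notin D_j$. Then $\prod_{i\in Y}F_i=\prod_{i\in D}\zeta_iB_i$. Take $g=(1+\prod_{i\in Y}F_i)/2$. Every mechanism uses only its parents, its incident bidirected edges and private noise, so Assumption~\ref{as:graph} holds.

\emph{Properties 2 and 3.} The law of Layer 1 and the conditional law of Layer 3 do not depend on $\sigma$. So \eqref{eq:B}, \eqref{eq:rare} and the data processing inequality give Property 2. Property 3 follows from \eqref{eq:common} and
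\[
\psi(\cM_\sigma)-\psi(\cM_0)=2^{-|D|-1}\sigma\kappa_1\,\bbP\{H=\one\mid\mathrm{do}(V_A=a)\}.
\]

\emph{Property 1.} Let $p_*$ be the law obtained by replacing all the signs $B_i$ and $F_i$ with independent fair signs. There are at most $2m$ such signs, and each has conditional probabilities in $[1/4,3/4]$ given its inputs. Hence $2^{-2m}p_*\le p_\sigma\le2^{2m}p_*$, and the same holds for marginals. It is therefore enough to show that $p_*(v_i\mid v_{<i})\ge\theta_i/|\cV_i|$. Since $\nu_i$ is independent of the past, this follows if $V_i$ is uniform under $p_*$ given its past and $\nu_i=1$.

Condition on $\nu_i=1$ and on the private noise of all other variables. The coordinates belonging to different $R$ are then independent, so we may treat each $R$ separately. If $i$ is a gate of $R$, or $i\notin R\setminus D_j$, then $V_i^R$ contains the fresh bit $\xi_i^R$.

Otherwise, $i$ is not last in its district $S$ in $R$, so $S'=\{l\in S:l\le i\}$ is a proper subset of $S$. The edge sums $\bigoplus_{e\ni l}U_e^R$, $l\in S'$, are independent fair bits. Indeed, their sum over any nonempty subset is the sum of the bits on the edges leaving that subset, and there is at least one such edge because $S$ is connected. Other districts use other edges. So the edge sum at $i$ is fair and independent of all earlier edge sums, and these determine the earlier $R$-coordinates. Hence $V_i^R$ is fair given the past.

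Appending independent fair bits affects none of these arguments.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:id}}

For Part 1, the sets $\cV_i$ are finite, so $p\in\cO(c)$ for some $c$ that is positive on $O$. Then $\rho(c)>0$. Applying \eqref{eq:lip} with $\tilde p=p$ shows that every model with observed law $p$ has $\psi=\Psi(p)$.

For Part 2, let $R$ be an obstruction with no gate in $O$. Apply Lemma~\ref{lem:hard} with $\cR=\{R\}$ and $\theta_i=\I(i\in O)$. Each treatment is a single bit, and $t=0$. So $\cM_0$ and $\cM_1$ have the same observed law, and Properties 1 and 3 give the remaining claims. \qed

\subsection{Proof of Corollary~\ref{cor:adjust}}

Suppose $A$ is last in its district in $R$. The law of $R$ is $Q[R]$, and \eqref{eq:fix} applies with $i=A$. It shows that the law under intervention is obtained by replacing the propensity score of $A$ given $X$ and keeping the other factors. Overlap in $A$ implies overlap given $X$, so these factors are determined by $p$. This is the stated formula.

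Otherwise, let $D_j$ contain $Y$. Then $R$ is an obstruction of which $A$ is not a gate, and Theorem~\ref{thm:id} applies with $O=\{A\}$.

For the ATE, modify the models used in that theorem. Follow the chosen children from $A$ until the path enters $D_j$. Give each intermediate variable an extra sign that copies the preceding one with probability $3/4$, starting from $(-1)^A$. Let the endpoint multiply the mean of its $B_i$ by the sign it receives. In \eqref{eq:B}, the indicator is then multiplied by this sign. The observed laws still agree, since $H=0$ without intervention, and overlap in $A$ holds by the same argument as before.

Under $\mathrm{do}(A=a)$, the received sign is independent of $H$ and has mean $(-1)^a2^{-\ell}$, where $\ell$ is the number of intermediate variables. The two ATEs therefore differ by a nonzero multiple of $\sum_{a=0}^1\bbP\{H=1\mid\mathrm{do}(A=a)\}$. This sum equals one, because flipping $a$ flips $H$. \qed

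\subsection{Proof of Theorem~\ref{thm:opt}}

Constants in this proof may depend on $m$ and $L$.

\emph{Upper bounds.} These are trivial if $\rho=0$. Otherwise, \eqref{eq:lip} with $\tilde p=p$ gives $\psi(\cM)=\Psi(p)$ and $|\psi(\cM')-\Psi(p)|\le C_1\varepsilon/\rho$, which bounds \eqref{eq:modulus}.

For \eqref{eq:minimax}, the case $n=1$ is trivial. For $n\ge2$, split the sample and use Theorem~\ref{thm:est} with the projected empirical law as pilot. Since $\delta(c)=0$, \eqref{eq:proj} and the proof of Corollary~\ref{cor:ci} give $\E\epsilon^2\lesssim1/n$. The risk is thus at most a constant times $\min\{1,(n\rho)^{-1/2}+(n\rho)^{-1}\}$, which has the stated order.

\emph{Lower bounds.} Let $j$ attain the minimum in \eqref{eq:rho}. Apply Lemma~\ref{lem:hard} with $\cR$ the family of all obstructions for $D_j$ and $\theta_i=2^{4m+L}c_i\le1$. Pad every variable to $L$ binary coordinates, placing $F_i$ last, so that $g$ does not depend on $c$. By Property 1, each $\cM_\sigma$ lies in $\mathfrak M(c)$. The sets in the definition of $t$ are exactly the cuts for $D_j$. There are at most $2^m$ of them, so $t\lesssim\rho$.

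Taking $\sigma=\min(1,\varepsilon/t)$, with $\sigma=1$ if $t=0$, proves the lower bound in \eqref{eq:modulus}.

For \eqref{eq:minimax}, take $\sigma=\min\{1,(4nt)^{-1/2}\}$, again with $\sigma=1$ if $t=0$. The $\chi^2$ divergence between the laws of the two samples is at most $(1+\sigma^2t)^n-1\le e^{1/4}-1$. Their total variation distance is therefore below $1/2$. Under one of $\cM_0$ and $\cM_\sigma$, any estimator then has risk at least
\[
\tfrac14\,|\psi(\cM_\sigma)-\psi(\cM_0)|\gtrsim\sigma\gtrsim\min\{1,(n\rho)^{-1/2}\}.
\]
This completes the proof. \qed

\end{document}
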